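\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=151mm,hcentering,vmargin={24mm,32mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ordo}{\mathcal{O}}
\newcommand{\msc}{\mathrm{MSC}}
\newcommand{\mpc}{\mathrm{MPC}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\rul}{\mathrel{{:}{-}}}
\newcommand{\ite}[3]{(#1\mathrel{?}#2:#3)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Direct translations between modal substitution calculus\\
and message passing circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ahvonen, Heiman, Hella and Kuusisto proved that modal substitution calculus
MSC and message passing circuits with identifiers simulate each other with
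linear growth in size. We give a short proof of this result, including its
bounds on computation time. Each direction is a single construction, and no
auxiliary logic or normal form is used. The key step is to let the nodes speak
in decreasing order of their identifiers, so that a shift register puts the
incoming messages in the order the circuit expects.
\end{abstract}

\textbf{Keywords:} descriptive complexity, distributed computing, modal logic,
Boolean circuits

\section{Introduction}

A distributed system can be viewed as a directed graph whose nodes repeatedly
compute a new state from their own state and those of their neighbours. If the
states are bit strings and the update is carried out by a Boolean circuit, we
speak of a \emph{message passing circuit}, or $\mpc$. Such a circuit receives
the states of the neighbours side by side, sorted by identifier. A program of
\emph{modal substitution calculus} $\msc$ appears to have much less to work
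with. Its rules are formulas rather than circuits, and they can only ask
whether \emph{some} neighbour has a given property.

Nevertheless, Ahvonen, Heiman, Hella and Kuusisto showed that the two
formalisms match, even in size \cite[Theorems 5.5 and 5.6]{source}. In this
paper we give a simpler proof of their characterization, which consists of the
two statements below. Here $\Pi$ is the set of proposition symbols,
$\Pi_1\subseteq\Pi$ holds the identifier bits, and $\Delta$ bounds the
out-degree.

\smallskip
\noindent\textbf{Theorem \ref{thm:tomsc}.}
\emph{Every $\mpc$ for $(\Pi,\Delta)$ of size $m$ and depth $d$ translates to
an equivalent $\Pi$-program of $\msc$. If the fan-in is bounded by a constant,
the program has size $\ordo(m)$. The computation time grows by a factor of
$\ordo(d+2^{|\Pi_1|})$.}

\smallskip
\noindent\textbf{Theorem \ref{thm:tompc}.}
\emph{For every $\Delta$, every $\Pi$-program of $\msc$ of size $m$ and modal
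depth $d$ translates to an equivalent $\mpc$ for $(\Pi,\Delta)$ of size
$\ordo(\Delta m+|\Pi|)$ and fan-in at most two. The computation time grows by a
factor of exactly $d+1$.}

\smallskip
The proof in \cite{source} passes through three extensions of $\msc$, a normal
form and eleven intermediate results. Ours needs one lemma. Three observations
account for the difference.

\begin{enumerate}
\item \emph{Identifiers need not be compared with anything.} Each node loads
its identifier into a counter and speaks when the counter fires. The counter
may lag, because the lag is the same at all nodes, and so two rules per bit
suffice. This replaces the clock of \cite{source}, with its minute hand, its
second hand and its two forward copies.

\item \emph{Neighbours need not be counted.} If they speak in decreasing order
of identifier and each message is pushed onto the front of a shift register,
then the $j$th message of the register ends up being that of the $j$th
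neighbour. This removes the indexed diamonds $\Diamond_j$ and their simulation.

\item \emph{Intermediate values need not be scheduled.} Gates and subformulas
can be recomputed in every round, since they settle on the right values once
their inputs stop changing. This removes the level-by-level timing in both
directions.
\end{enumerate}

\medskip
\noindent\textbf{Related work.}
Modal logics were matched with constant-time distributed algorithms in
\cite{weak}. Kuusisto \cite{kuusisto} introduced $\msc$ and used it to
characterize finite message passing automata. Later work relates the
diamond-free fragment of $\msc$ to self-feeding circuits and neural networks
\cite{networks}, and a graded extension to recurrent graph neural networks
\cite{gnn}. Those characterizations do not involve identifiers.

The closest work is \cite{source}, also published as \cite{mfcs,journal}. Our
comparison and our numbered references concern the March 2023 preprint; we have
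not checked them against the later versions. We keep several ideas from that
paper: a head predicate for each gate, a time slot for each possible identifier,
a stored bit for each modal subformula (an idea going back to
\cite{weak,kuusisto}), and a flag that separates terminal clauses from
iteration clauses. Shift registers, counters with delayed carries, and waiting
for a circuit to settle before storing its output are all standard in hardware
design. Our contribution is to combine these tools into direct translations.
We do not revisit the results of \cite{source} on its auxiliary logics or on
graph colouring.

\section{Preliminaries}

We use the setting of \cite{source}, but none of its results. We write
$[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n\}$. In size bounds, $\Delta$ is to be
read as $\max(1,\Delta)$.

Let $\Pi$ be a finite ordered set of proposition symbols, and let
$p_1<\dots<p_\ell$ list a distinguished subset $\Pi_1$. A \textbf{Kripke model}
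$M=(W,R,V)$ has a nonempty set $W$ of nodes, a relation $R\subseteq W\times W$
and a valuation $V\colon\Pi\to\mathcal{P}(W)$. The \textbf{local input}
$\overline{x}_w$ of a node $w$ is the string of truth values of the symbols of
$\Pi$ at $w$. The \textbf{identifier} $\ID(w)$ is its substring for $\Pi_1$,
which we read as a binary number with $p_1$ as the most significant bit. The
lexicographic order of identifiers is then their numerical order. The
\textbf{neighbours} of $w$ are the nodes $v$ with $(w,v)\in R$. The class
$\mathcal{K}(\Pi,\Delta)$ consists of the models in which all identifiers are
distinct and every node has at most $\Delta$ neighbours. In such a model, the
\textbf{$j$th neighbour} of $w$ is the one with the $j$th smallest identifier.

Both programs and circuits produce a bit string at each node in each round
$n\in\N$. Some positions are designated as \textbf{attention} positions and some
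as \textbf{print} positions. If $n$ is the first round in which some attention
bit of $w$ is $1$, then $w$ \textbf{outputs} the string of its print bits in
round $n$. Its \textbf{computation time} is $n+1$, the number of rounds used.

\subsection{Logics}

The \textbf{schemata} of $\msc$ are generated by
\[
\theta ::= \top \mid p \mid Y \mid \neg\theta \mid (\theta\land\theta)
\mid \Diamond\theta ,
\]
where $p\in\Pi$ and $Y$ is a schema variable. A \textbf{$\Pi$-program} has an
ordered list $Y_1,\dots,Y_q$ of variables, called \textbf{head predicates}. Each
$Y_i$ has a \textbf{terminal clause} $Y_i(0)\rul\varphi_i$ and an
\textbf{iteration clause} $Y_i\rul\psi_i$. The \textbf{bodies} $\varphi_i$ and
$\psi_i$ are schemata; $\varphi_i$ has no variables, and the variables of
$\psi_i$ are head predicates. The program also specifies its attention and print
predicates. Its \textbf{size} is the number of occurrences of propositions,
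variables and operators in it. The \textbf{modal depth} $\md(\theta)$ of a schema
is the nesting depth of $\Diamond$, and that of a program is the maximum over
its bodies.

A function $g\colon W\to\{0,1\}^q$ interprets the head predicates and so gives
every schema a truth value at every node, with $\Diamond\theta$ true at $w$ iff
$\theta$ is true at some neighbour of $w$. The program defines such functions
$g_0,g_1,\dots$ as follows. Bit $i$ of $g_0(w)$ is the truth value of $\varphi_i$
at $w$, and bit $i$ of $g_{n+1}(w)$ is the truth value of $\psi_i$ at $w$ under
$g_n$. This restates the semantics by iterated substitution used in
\cite{source,kuusisto}. ``True in round $n$'' means true under $g_n$.

We use $\bot$ and $\lor$ as usual, and we let $\ite{\alpha}{\beta}{\gamma}$
abbreviate $(\alpha\land\beta)\lor(\neg\alpha\land\gamma)$. The repeated part
$\alpha$ will always have constant size.

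\subsection{Circuits and distributed computation}

A \textbf{circuit} is a directed acyclic graph of gates. It has input gates,
$\neg$-gates of fan-in one, and $\land$- and $\lor$-gates of any fan-in, where
fan-in zero gives a constant. The output gates are the gates of fan-out zero,
and both the inputs and the outputs are ordered. The \textbf{size} of a circuit
is its number of gates, inputs included. The \textbf{height} of a gate is the
length of a longest path ending in it, and the \textbf{depth} of the circuit is
the largest height.

An \textbf{$\mpc$ for $(\Pi,\Delta)$} with \textbf{state length} $k$ is a circuit
$C$ with $|\Pi|+k(\Delta+1)$ inputs and $k$ outputs, together with sets of
attention and print positions in $[k]$. On $M\in\mathcal{K}(\Pi,\Delta)$, put
$f_{-1}(w)=0^k$ for all $w$. The \textbf{state} of $w$ in round $n\in\N$ is
\[
f_n(w)=C\bigl(\overline{x}_w\cdot f_{n-1}(w)\cdot f_{n-1}(v_1)\cdots
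f_{n-1}(v_r)\cdot 0^{k(\Delta-r)}\bigr),
\]
where $v_1,\dots,v_r$ are the neighbours of $w$ in increasing order of
identifier. In particular, $f_0(w)=C(\overline{x}_w\cdot 0^{k(\Delta+1)})$.

A $\Pi$-program and an $\mpc$ for $(\Pi,\Delta)$ are \textbf{equivalent} if, at
every node of every model in $\mathcal{K}(\Pi,\Delta)$, they output the same
string or neither of them outputs.

\section{Linking MSC and message passing circuits}

\subsection{A clock with an adjustable phase}

We first build a predicate that is true once in every $2^L$ rounds, at a phase
that may depend on the node. The idea is to start with a signal that is always
on and to halve its frequency $L$ times. Each stage lets every second pulse
through, and its initial value decides whether it begins with the first pulse or
the second.

Given variable-free schemata $\alpha_0,\dots,\alpha_{L-1}$, the \textbf{clock}
consists of the clauses
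\[
\begin{aligned}
K_0(0)&\rul\top, &\qquad K_0&\rul\top,\\
B_i(0)&\rul\alpha_i, & B_i&\rul\ite{K_i}{\neg B_i}{B_i},\\
K_{i+1}(0)&\rul\bot, & K_{i+1}&\rul K_i\land\neg B_i,
\end{aligned}
\]
for $0\le i<L$. Its \textbf{phase} at a node is $a=\sum_{i<L}a_i2^i$, where
$a_i\in\{0,1\}$ is the truth value of $\alpha_i$ at that node. For example, with
$L=2$ and phase $2$, the clock runs as follows.
{\small
\[
\begin{array}{c|ccccccccc}
\text{round}&0&1&2&3&4&5&6&7&8\\ \hline
B_0&0&1&0&1&0&1&0&1&0\\
K_1&0&1&0&1&0&1&0&1&0\\
B_1&1&1&0&0&1&1&0&0&1\\
K_2&0&0&0&0&1&0&0&0&1
\end{array}
\]}

\begin{lemma}\label{lem:clock}
At a node with phase $a$, the predicate $K_L$ is true exactly in the rounds
$L+a+n2^L$, where $n\in\N$.
\end{lemma}

\begin{proof}
We show by induction on $i\le L$ that $K_i$ is true exactly in the rounds
\[
u_n=i+(a\bmod 2^i)+n2^i\qquad(n\in\N).
\]
This is clear for $i=0$. Assume it for some $i<L$. The predicate $B_i$ flips
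after each round $u_n$ and at no other time, so its value in round $u_n$ is
$(a_i+n)\bmod 2$. This value is $0$ iff $n=a_i+2n'$ for some $n'\in\N$. Hence
$K_{i+1}$ is true exactly in the rounds
\[
u_{a_i+2n'}+1=(i+1)+(a\bmod 2^{i+1})+n'2^{i+1}\qquad(n'\in\N).\qedhere
\]
\end{proof}

\subsection{From MPC to MSC}

The program will simulate one round of the circuit in one long period, during
which every node speaks once. As an example, let $\Delta=3$, and let $w$ have two
neighbours, with identifiers $00$ and $10$ and states $s$ and $s'$, respectively.
The neighbour $10$ speaks first, and the three registers in which $w$ collects
messages go through the values
\[
(0^k,0^k,0^k)\ \longrightarrow\ (s',0^k,0^k)\ \longrightarrow\ (s,s',0^k).
\]
The last triple is what the circuit expects, including the padding. The rest of
the period gives the gates time to settle.

\begin{theorem}\label{thm:tomsc}
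Every $\mpc$ for $(\Pi,\Delta)$ of size $m$ and depth $d$ translates to an
equivalent $\Pi$-program of $\msc$. If the fan-in is bounded by a constant, the
program has size $\ordo(m)$. The computation time grows by a factor of
$\ordo(d+2^{|\Pi_1|})$.
\end{theorem}

\begin{proof}
Let $C$ be the circuit, $k$ its state length and $\ell=|\Pi_1|$. Let $N=2^L$ be
the least power of two with $N>2^\ell+d$. Then $\ell<L\le\ell+d+1$ and
$N\le 2(2^\ell+d)$. Put $t_n=L+nN$, and call the rounds $t_n,\dots,t_{n+1}-1$
\textbf{period $n$}.

\smallskip\noindent\emph{The program.}
Take two clocks on disjoint variables, and rename their predicates $K_L$ as $T$
and $E$. In the first, let every $\alpha_i$ be $\top$, so that the phase is
$N-1$. In the second, let $\alpha_i=\neg p_{\ell-i}$ for $i<\ell$ and
$\alpha_i=\bot$ otherwise, so that the phase at $v$ is $2^\ell-1-\ID(v)$. By
Lemma \ref{lem:clock},
\begin{itemize}
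\item $T$ is true, at every node, exactly in the last round of each period;
\item $E$ is true at $v$ exactly in the rounds $t_n+2^\ell-1-\ID(v)$, in which we
say that $v$ \textbf{speaks}.
\end{itemize}

For each gate $G$, add a head predicate $X_G$ with the terminal clause
$X_G(0)\rul\bot$. If $G$ is the input gate for $p\in\Pi$, its iteration clause is
$X_G\rul p$. If $G$ is not an input gate, the body of its iteration clause is the
conjunction, disjunction or negation, as the label of $G$ dictates, of the
predicates $X_H$ for the gates $H$ feeding $G$.

The remaining input gates read $\Delta+1$ states. For $j\in[\Delta]_0$ and
$i\in[k]$, write $S_{j,i}$ for the predicate of the gate reading bit $i$ of state
$j$, where state $0$ is that of the node itself. Write $O_i$ for the predicate of
the $i$th output gate. The last iteration clauses are
\begin{align}
S_{0,i}&\rul\ite{T}{O_i}{S_{0,i}},\label{eq:store}\\
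S_{1,i}&\rul\neg T\land\ite{\Diamond E}{\Diamond(E\land S_{0,i})}{S_{1,i}},
\label{eq:push}\\
S_{j,i}&\rul\neg T\land\ite{\Diamond E}{S_{j-1,i}}{S_{j,i}}
\qquad(2\le j\le\Delta),\label{eq:shift}
\end{align}
where \eqref{eq:push} is omitted if $\Delta=0$. We order the variables so that
$S_{0,1}<\dots<S_{0,k}$. The attention (respectively, print) predicates are the
$S_{0,i}$ such that $i$ is an attention (respectively, print) position of $C$.

\smallskip\noindent\emph{Correctness.}
Let $S_j$ denote the string of truth values of $S_{j,1},\dots,S_{j,k}$. We prove
by induction on $n$ that in round $t_n$, every node $w$ has
\begin{equation}\label{eq:inv}
S_0=f_{n-1}(w)\qquad\text{and}\qquad S_1=\dots=S_\Delta=0^k.
\end{equation}
Before round $t_0$, both $T$ and $E$ are false everywhere. So all $S_j$ are $0^k$
up to and including round $t_0$, which settles the case $n=0$.

Assume \eqref{eq:inv} for $n$. By \eqref{eq:store}, every node $v$ has
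$S_0=f_{n-1}(v)$ throughout period $n$. Let $v_1,\dots,v_r$ be the neighbours of
$w$ in increasing order of identifier. They speak once each, in distinct rounds
and in the order $v_r,\dots,v_1$. All these rounds precede round $t_n+2^\ell$, so
$T$ is false in them. When a neighbour $v$ speaks, $\Diamond E$ is true at $w$,
and $\Diamond(E\land S_{0,i})$ equals bit $i$ of $f_{n-1}(v)$, because no other
node is speaking. Clauses \eqref{eq:push} and \eqref{eq:shift} then turn
$(S_1,\dots,S_\Delta)$ into $(f_{n-1}(v),S_1,\dots,S_{\Delta-1})$. While no
neighbour speaks and $T$ is false, they change nothing. Since $r\le\Delta$, from
round $t_n+2^\ell$ to the end of the period the node $w$ has
\[
(S_1,\dots,S_\Delta)=\bigl(f_{n-1}(v_1),\dots,f_{n-1}(v_r),0^k,\dots,0^k\bigr).
\]

In these rounds, therefore, the predicates of the input gates hold the string
from which $C$ computes $f_n(w)$, and the predicates of any constant gates hold
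their constants. By induction on $h$, the predicate of a gate of height $h$ holds
the value of that gate on this string from round $t_n+2^\ell+h$ to the end of the
period. As $2^\ell+d\le N-1$, the predicates $O_1,\dots,O_k$ hold $f_n(w)$ in the
last round of the period. In that round $T$ is true, so \eqref{eq:store} copies
$f_n(w)$ to $S_0$, while \eqref{eq:push} and \eqref{eq:shift} clear
$S_1,\dots,S_\Delta$. This proves \eqref{eq:inv} for $n+1$.

Thus at $w$, the string $S_0$ is $0^k$ before round $t_1$ and $f_n(w)$ throughout
period $n+1$. If $C$ outputs at $w$ in round $n$, the program outputs the same
string in round $t_{n+1}$. If $C$ never outputs at $w$, neither does the program.

\smallskip\noindent\emph{Time and size.}
We have $t_{n+1}+1\le(n+2)N\le 4(2^\ell+d)(n+1)$. The clocks have size
$\ordo(L)$, and $L\le\ell+d+1\le 2m$. The clauses of a gate of fan-in $c$ have
size $\ordo(c+1)$. So the program is linear in the number of gates and wires of
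$C$, and has size $\ordo(m)$ when the fan-in is bounded.
\end{proof}

\subsection{From MSC to MPC}

For the converse, each node keeps announcing its current guess at the truth value
of every schema that stands directly under a diamond. While the head predicates
are held fixed, these guesses become correct one modal depth at a time. A missing
neighbour contributes only zeros, which do not affect a disjunction.

\begin{theorem}\label{thm:tompc}
For every $\Delta$, every $\Pi$-program of $\msc$ of size $m$ and modal depth $d$
translates to an equivalent $\mpc$ for $(\Pi,\Delta)$ of size
$\ordo(\Delta m+|\Pi|)$ and fan-in at most two. The computation time grows by a
factor of exactly $d+1$.
\end{theorem}

\begin{proof}
Let the clauses be $Y_i(0)\rul\varphi_i$ and $Y_i\rul\psi_i$ for $i\in[q]$, and
put $g_{-1}(w)=0^q$ for all $w$.

\smallskip\noindent\emph{The circuit.}
The state consists of bits $y_1,\dots,y_q$, a bit $b_\eta$ for each subschema
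$\Diamond\eta$ of a body, counter bits $c_1,\dots,c_d$, and a flag $z$. The
attention and print bits are the $y_i$ for the attention and print predicates
$Y_i$. Let $b_\eta^{\,j}$ denote the input that reads $b_\eta$ from the $j$th
neighbour. For a subschema $\theta$ of a body, obtain the Boolean formula
$\theta^*$ by replacing each outermost subschema $\Diamond\eta$ with
$b_\eta^{\,1}\lor\dots\lor b_\eta^{\,\Delta}$ and each remaining $Y_i$ with $y_i$.
Writing $c_0$ for $\top$, the circuit performs the simultaneous updates
\[
\begin{aligned}
b_\eta&\leftarrow\eta^*, &\qquad
y_i&\leftarrow\ite{c_d}{\ite{z}{\psi_i^*}{\varphi_i^*}}{y_i},\\
z&\leftarrow z\lor c_d, &
c_j&\leftarrow c_{j-1}\land\neg c_d\qquad(j\in[d]).
\end{aligned}
\]

\smallskip\noindent\emph{Correctness.}
For $e\in[d]_0$, call round $n(d+1)+e$ \textbf{step $e$ of period $n$}. Round $0$
reads the all-zero state, and by induction, step $e$ reads
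$c_1\cdots c_d=1^e0^{d-e}$. So $c_d$ is read as true exactly in step $d$, and only
this step can change $y_1,\dots,y_q$ or $z$. In particular, $z$ is read as $0$ in
period $0$ and as $1$ afterwards.

We show by induction on $n$ that throughout period $n$, every node $w$ reads
$y_1\cdots y_q=g_{n-1}(w)$. This holds for $n=0$. Assuming it for $n$, we claim
the following.
\begin{quote}
If $\md(\theta)\le e$, then in step $e$ of period $n$, the formula $\theta^*$
evaluates at every node to the truth value of $\theta$ under $g_{n-1}$.
\end{quote}
We use induction on $e$. Propositions and variables outside diamonds have the
right values. If $\Diamond\eta$ is an outermost diamond of $\theta$, then $e\ge1$
and $\md(\eta)\le e-1$. The bit $b_\eta^{\,j}$ is $0$ if there is no $j$th
neighbour. Otherwise that neighbour computed it in step $e-1$, so it is the truth
value of $\eta$ there. The disjunction of these bits is thus the truth value of
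$\Diamond\eta$, and the claim follows.

In step $d$ the claim covers all bodies. That step writes the values of the
$\varphi_i$ into the bits $y_i$ if $n=0$, and the values of the $\psi_i$ under
$g_{n-1}$ if $n>0$. In either case it writes $g_n(w)$, which completes the
induction on $n$.

Thus at $w$, the string $y_1\cdots y_q$ is $0^q$ before round $d$, and it is
$g_n(w)$ for the $d+1$ rounds starting with round $(n+1)(d+1)-1$. The circuit is
therefore equivalent to the program, and computation time $n+1$ becomes
$(n+1)(d+1)$.

\smallskip\noindent\emph{Size.}
The state length is $\ordo(m)$, so there are $\ordo(\Delta m+|\Pi|)$ input gates.
Each symbol occurrence in a body is needed for at most one of the formulas
$\varphi_i^*$, $\psi_i^*$ and $\eta^*$, namely that of its nearest enclosing
diamond, or that of the body itself if there is none. It costs $\ordo(\Delta)$
gates of fan-in at most two. So the updates take $\ordo(\Delta m)$ gates.

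Finally, the gates of fan-out zero must be exactly the intended outputs. To
ensure this, add one more state bit, neither an attention nor a print bit, and
update it to the disjunction of all input gates, using binary $\lor$-gates. Then
end every update with a fresh $\land$-gate of fan-in one. This affects neither
the other bits nor the size bound.
\end{proof}

\subsection{Size classes and time loss}

The two theorems give the logical description of logarithmic size circuits
obtained in \cite{source}. Fix the degree bound $\Delta$, a fan-in bound $c\ge2$
and the set $\Pi\setminus\Pi_1$, and let models with $n$ nodes have
$\lceil\log_2 n\rceil$ identifier bits. A sequence of circuits or programs has
one member for each $n$, which is run on the models with $n$ nodes.

\begin{corollary}
Every sequence of $\mpc$s of size $\ordo(\log n)$ and fan-in at most $c$ has a
termwise equivalent sequence of $\msc$-programs of size $\ordo(\log n)$, and
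conversely.
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm:tomsc} and \ref{thm:tompc} to each member, noting that
$|\Pi|=\ordo(\log n)$.
\end{proof}

We close with a comment on the factor $\ordo(d+2^{|\Pi_1|})$ in
Theorem \ref{thm:tomsc}. Composing a simulation of the gates with a separate
simulation of indexed diamonds would, without further argument, multiply the two
delays. In our construction they add, because a period consists of one pass
through the identifiers followed by one evaluation of the circuit.

\end{document}
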